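\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{algorithm}
\usepackage{algorithmic}

\DeclareMathOperator{\ord}{ord}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Ha}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Series solutions of second order ODEs]{Decidability and convergence of Puiseux series solutions for second order differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an algorithm that decides whether an arbitrary algebraic differential equation $F(x,y,y',y'')=0$ over the algebraic numbers has a formal Puiseux series solution at a given point.
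Inequations and initial terms may be prescribed, and existence is also decided for series with real exponents.
The Puiseux series solutions either form a continuum or are finite in number, and in the latter case the algorithm lists them.
We also prove that a solution converges as soon as its ramification order exceeds a constant, which is computable from $F$ and independent of the point.
In order three the convergence theorem is false, and the existence problem contains that of rational points on algebraic curves.
\end{abstract}

\maketitle

\noindent \textbf{keywords}
Algebraic differential equation,
Puiseux series,
decision problem,
convergence,
reduction of singularities,
separatrix.

\section{Introduction}

This paper is about two questions on an algebraic ordinary differential equation: whether it has a formal Puiseux series solution at a given point, and which of these solutions converge.
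For autonomous first order equations both were answered by Cano, Falkensteiner and Sendra \cite{CFS}, who showed that all such solutions converge and described them algorithmically.
Their results were carried over to autonomous systems of dimension one in \cite{CFS2}.
Dragovi\'c, Gontsov and Goryuchkina \cite{DGG} treated non-autonomous first order equations under a genericity condition on the leading term of the solution.
Here we consider all equations $F(x,y,y',y'')=0$, with no condition on the equation, the point or the solution.

The classical tool for such equations is the Newton polygon method, see \cite{GS,Can,Aya}.
It produces candidates term by term, but in general it does not tell when to stop.
Denef and Lipshitz \cite{DL} proved that the existence of a solution in $\C[[x]]$ is decidable for systems of any order, and that the existence of a non-zero solution, or of a solution in $\C((x))$, is not.
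Grigoriev and Singer \cite{GS} gave a procedure enumerating the solutions with real exponents of one equation, and showed that the existence of such solutions is undecidable for systems.
For first order equations the existence problem can be settled with Seidenberg's reduction of planar vector fields \cite{Sei}.
For order two, to our knowledge, no decision procedure was known.
The algorithm of \cite{DL} would need bounds for the ramification order and the pole order, and both can be unbounded among the solutions of a single second order equation.
As for convergence, Malgrange's criterion \cite{Mal} applies in every order, but to one given solution at a time.

We prove that in order two the existence of a Puiseux series solution, and that of a solution with real exponents, are decidable (Theorem~\ref{thm:existence}).
Further equations, inequations and initial terms may be imposed.
The number of Puiseux series solutions can be computed as well (Theorem~\ref{thm:list}).
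In particular, one can decide whether a given truncation extends to a unique solution, which the algorithm of \cite{CFS} does not guarantee at infinity.
We also prove that the divergent solutions have bounded ramification order and bounded pole order, uniformly over all expansion points (Theorem~\ref{thm:convergence}).
The same bound exists for autonomous third order equations at finite points.
Finally, it is decidable whether a polynomial vector field in three variables has a formal separatrix at a given point.
Such a curve always exists at an isolated singularity in the plane \cite{CS}, but not in dimension three \cite{GL}.

In \cite{CFS} the solutions are distributed among the places of a curve, and each place leads to an equation of Briot--Bouquet type.
We follow this plan with the curve replaced by a threefold, and the places by charts coming from the resolution theorem of McQuillan and Panazzolo \cite{MP}.
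That theorem is the deep input of our proof.
It leaves curves and surfaces of singular points, along which the eigenvalues vary and the center manifolds may be only formal.
We show that a varying quotient of eigenvalues always produces convergent solutions.
We also show that every vanishing test needed on a formal center manifold is a membership test in a polynomial ideal, and that only finitely many points need individual treatment.

Section~\ref{sec:prelim} translates solutions into branches of a vector field and states the results that we quote.
Section~\ref{sec:charts} divides the branches into three types, describes each type, and deduces the existence and convergence theorems.
Section~\ref{sec:alg} contains the algorithm and examples.
Order two is treated in Subsection~\ref{subsec:two}, and Subsection~\ref{subsec:three} shows what changes in order three.

\section{Series solutions and branches}\label{sec:prelim}

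Let $k\subset\C$ be the field of algebraic numbers.
Unless stated otherwise, equations, varieties and morphisms are defined over $k$, while points and coefficients of series are complex.
We use freely that elimination, ideal membership and primary decomposition are effective over $k$, and that one can decide whether an element of $k$ is rational, or real and positive.
A \textit{continuum} is a set of the cardinality of $\C$.
Every constructible set is finite or a continuum.

Let $\K=\bigcup_{n\geq1}\C((t^{1/n}))$ be the field of Puiseux series.
Let $\Ha$ be the field of series $\sum c_\mu t^\mu$ whose exponents form a well-ordered set of real numbers.
The letter $\LL$ stands for either field, and $\OO$ for its ring of elements of order $\ord\geq0$; we put $\ord 0=\infty$.
Both fields are algebraically closed, see \cite[Chapter 3]{ADH}.
The derivation $\theta=t\,d/dt$ satisfies
\begin{equation}\label{eq:theta}
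\ord\theta f\geq\ord f,\qquad\text{with equality if }\ord f\neq0 .
\end{equation}

If $\tau=e^{c}t^{m}(1+\varepsilon)\in\LL$ with $m>0$ and $\ord\varepsilon>0$, the rule $t^\mu\mapsto e^{c\mu}t^{m\mu}(1+\varepsilon)^\mu$ defines an automorphism $f\mapsto f\circ\tau$ of $\LL$, which depends on the choice of $c$.
These \textit{substitutions} form a group, and $\theta(f\circ\tau)=((\theta f)\circ\tau)\,\theta\tau/\tau$.
If $\tau\in\C[[t]]$ has order $n$, the inverse substitution maps $\C((t))$ into $\C((t^{1/n}))$, and it preserves convergence when $\tau$ converges.
A Puiseux series is \textit{computable} if it lies in a known $t^{-m}k[[t^{1/n}]]$ and we have an algorithm for its coefficients.

\medskip

We consider systems in one unknown $y$ of the form
\begin{equation}\label{eq:system}
F(x,y,y',y'')=0,\qquad G_i(y)=0,\qquad \ord A_j(y)>\ord B_j(y).
\end{equation}
Here $F$ is a non-zero polynomial, and the finitely many $G_i,A_j,B_j$ are differential polynomials of any order over $k[x]$.
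Solutions are sought in $\LL$, with $x=t$.
An inequation $B\neq0$ is the condition $\ord 0>\ord B$.
A truncation $\hat y$ is prescribed by a condition $\ord(y-\hat y)>\ord x^{m}$, after replacing $x$ by a power of a new variable and clearing denominators.
Expansions at $x_0\in k$ or at infinity reduce to expansions at zero by $x\mapsto x_0+x$ or $x\mapsto1/x$.

\begin{definition}
Let $V$ be an affine algebraic set and $\xi$ a derivation of $k[V]$.
A \textit{branch} of $\xi$ is a point $\gamma\in V(\LL)\setminus V(\C)$ for which there is a non-zero $\alpha_\gamma\in\LL$, its \textit{multiplier}, such that
\begin{equation}\label{eq:branch}
(\xi f)(\gamma)=\alpha_\gamma\,\theta(f(\gamma))\qquad\text{for all }f\in k[V].
\end{equation}
Two branches are \textit{equivalent} if they differ by a substitution.
Given a finite set $\mathbf b\subset k[V]$, a branch is \textit{admissible} if $\ord b(\gamma)>0$ for all $b\in\mathbf b$.
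\end{definition}

By the chain rule,
\begin{equation}\label{eq:mult}
\alpha_{\gamma\circ\tau}=(\alpha_\gamma\circ\tau)\,\tau/\theta\tau .
\end{equation}
Hence the sign of $\ord\alpha_\gamma$ depends only on the class of $\gamma$.
Branches of a formal vector field at the origin are defined in the same way, as non-zero tuples of series of positive order.

\begin{lemma}\label{lem:reduction}
From \eqref{eq:system} one can compute finitely many triples $(V,\xi,\mathbf b)$ with $\dim V\leq3$, and functions $x\in\mathbf b$ and $y\in k[V]$ with $\xi x=1$, such that:
\begin{enumerate}
\item The map $\gamma\mapsto y(\gamma)$ is a bijection from the admissible branches with $x(\gamma)=t$, of all triples together, onto the solutions of \eqref{eq:system} in $\LL$.
\item Every admissible branch is equivalent to one with $x(\gamma)=t$, and to only finitely many such branches if $\LL=\K$.
\item Each triple comes with a differential polynomial that vanishes at the corresponding solutions, while its separant does not.
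\end{enumerate}
\end{lemma}
\begin{proof}
Distinguishing cases according to the first irreducible factor of $F$ that vanishes at a solution, we may assume that $F$ is irreducible.
If $F\in k[x]$, there is no solution.
Otherwise let $n$ be the order of $F$ and $F_n=\partial F/\partial y^{(n)}$ its separant.
The solutions with $F_n=0$ annihilate the resultant of $F$ and $F_n$ with respect to $y^{(n)}$, which is non-zero and does not involve $y^{(n)}$.
We treat them by induction, adding $F=F_n=0$ to the equations.

For the other solutions consider the ring $k[x,y,\dots,y^{(n)},1/F_n]/(F)$, of dimension $n+1$.
The derivation $d/dx$ induces a derivation $\xi$ on it, so every differential polynomial has an image there.
Invert the images of the $B_j$, and divide by the radical of the ideal generated by all $\xi^mG_i$.
This ideal is obtained by adding derivatives until it stops growing.
Let $k[V]$ be the resulting ring, and let $\mathbf b$ consist of $x$ and the $A_j/B_j$.
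A branch with $x(\gamma)=t$ has multiplier $1/t$, so $\xi$ acts on it as $d/dt$.
This gives (1) and (3).
For an admissible branch, $x(\gamma)$ has positive order and is non-zero, since $\alpha_\gamma\theta(x(\gamma))=1$.
Thus a substitution turns $x(\gamma)$ into $t$, and over $\K$ the result is unique up to conjugation.
\end{proof}

A zero of a vector field is \textit{elementary} if the linear part there has a non-zero eigenvalue.
We use the following two theorems.

\begin{theorem}[McQuillan--Panazzolo \cite{MP}]\label{thm:MP}
Let $X$ be a smooth projective variety of dimension at most three with a foliation by curves.
There are a smooth Deligne--Mumford stack $\mathcal X$ and a proper morphism $\mathcal X\to X$, which is an isomorphism over a dense open set, such that the induced foliation on $\mathcal X$ is generated \'etale locally by vector fields with only elementary zeros.
\end{theorem}

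In \cite{MP} such singularities are called log-canonical.
The theorem builds on \cite{Pan}; see also \cite{RR}.
In dimension two it is due to Seidenberg, whose result we need in a more precise form.

\begin{theorem}[Seidenberg \cite{Sei}, see also \cite{CCD}]\label{thm:Sei}
Let $w$ be a formal vector field in two variables with coprime components, and let $D$ be a non-empty union of coordinate axes.
There is a finite sequence of point blow-ups above the origin with the following property.
Let $w'$ be the transform of $w$, locally rescaled to have coprime components, and let $D'$ be the reduced preimage of $D$.
At every point $Q$ above the origin, either
\begin{enumerate}
\item[(i)] $w'(Q)\neq0$, and each component of $D'$ through $Q$ is invariant or transversal to $w'$; or
\item[(ii)] $w'(Q)=0$, the eigenvalues satisfy $\lambda_1\neq0$ and $\lambda_2/\lambda_1\notin\Q_{>0}$, and each component of $D'$ through $Q$ is invariant.
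\end{enumerate}
In case (ii) there are two smooth transversal invariant formal curves through $Q$, whose coefficients are determined recursively.
\end{theorem}

We also need the Poincar\'e--Dulac normal form \cite[Section 4]{IY}.
At a zero $P$ of a vector field $v$ on a smooth variety there are formal coordinates $(s,z)$, computable order by order if $P$ is algebraic, in which
\begin{equation}\label{eq:PD}
v=v_0+v_1,\qquad v_0=\sum_i\lambda_iz_i\,\partial/\partial z_i,\qquad [v_0,v_1]=0,
\end{equation}
all $\lambda_i$ are non-zero, and $v_1$ has nilpotent linear part.
The \textit{center manifold} at $P$ is $W=\{z=0\}$.
Since $v_0(vz_i)=\lambda_i\,vz_i$, every monomial of $vz_i$ contains one of the variables $z$.
Therefore
\begin{equation}\label{eq:center}
vz=\mathbf M(s,z)\,z
\end{equation}
for a matrix $\mathbf M$ of formal series, and $\mathbf M(P)$ is invertible because its eigenvalues are the $\lambda_i$.

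\section{Branches in elementary charts}\label{sec:charts}

Let $(V,\xi,\mathbf b)$ be a triple as above.
Until Theorem~\ref{thm:branches} we assume that $V$ is irreducible of dimension $d\leq3$ and that $\xi\neq0$.

\begin{definition}\label{def:chart}
An \textit{elementary chart} consists of a smooth irreducible affine variety $U$, a vector field $v$ on $U$, a non-zero $g\in k[U]$ and an \'etale morphism $\pi$ from $U^\circ=\{g\neq0\}$ to $V$, such that:
\begin{enumerate}
\item on $U^\circ$ the field $v$ has no zeros, and $v=\varphi\,\pi^*\xi$ for a unit $\varphi$ of $k[U^\circ]$;
\item all zeros of $v$ are elementary;
\item for each $b\in\mathbf b$, the function $b\circ\pi$ or its reciprocal is regular on $U$;
\item there are $u_1,\dots,u_d\in k[U]$, with everywhere independent differentials, such that the ideal $I=(g,vg,v^2g,\dots)$ is generated by a monomial $u_1^{n_1}\cdots u_\ell^{n_\ell}$, where $0\leq\ell\leq d$ and $n_j\geq1$.
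\end{enumerate}
An \textit{atlas} is a finite set of elementary charts, together with a non-zero $f_0\in k[V]$, with the following covering property.
Every $\gamma\in V(\LL)$ with $f_0(\gamma)\neq0$ equals $\pi(\tilde\gamma)$ for some chart and some $\tilde\gamma\in U(\OO)$ with $g(\tilde\gamma)\neq0$.
\end{definition}

\begin{proposition}\label{prop:atlas}
One can compute an atlas, valid for both $\K$ and $\Ha$.
\end{proposition}
\begin{proof}
The conditions on a chart are decidable by computations with polynomial ideals.
The covering property is a first order sentence about valued fields, with parameters in the trivially valued field $k$.
By quantifier elimination for algebraically closed valued fields (\cite{Rob}, \cite[Section 3.6]{ADH}), it is decidable and has the same truth value in $\K$ and in $\Ha$.
So it suffices to prove that an atlas exists for $\K$, since one is then found by enumeration.
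We may construct it over $\C$: for data of fixed degrees the conditions are constructible in the coefficients, so they can then be met over $k$.

Let $X$ be a smooth projective model of $V$ on which every $b\in\mathbf b$ is a morphism to $\mathbb P^1$.
Apply Theorem~\ref{thm:MP} to the foliation defined by $\xi$.
Take an \'etale cover of $\mathcal X$ by finitely many irreducible affine varieties $U$, on each of which the foliation has a generator $v$ and conditions (2) and (3) hold.
Let $V_0$ be a dense open subset common to $V$ and $X$, over which $\mathcal X\to X$ is an isomorphism and $\xi$ has no zeros.
Choose $g\neq0$ vanishing at the zeros of $v$ and outside the preimage of $V_0$.
Then (1) holds.
Choose $f_0$ such that $\{f_0\neq0\}$ lies in $V_0$ and misses the images of the sets $\{g=0\}$.
A $\K$-point with $f_0\neq0$ extends, by properness, to a $\C[[t^{1/n}]]$-point of $\mathcal X$ for some $n$.
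By Hensel's lemma this point lifts to one of the $U$, which proves the covering property.

To obtain (4), let $\sigma\colon U'\to U$ be the canonical principalization of $I$ \cite{BM}.
It is a composition of blow-ups with smooth centers above $\{g=0\}$, it turns $I$ into the ideal of a divisor with simple normal crossings, and it is compatible with local analytic isomorphisms.
Since $vI\subset I$, the local flow of $v$ preserves $I$ and hence all the centers.
Thus $v$ lifts to a regular vector field on $U'$, which we do not rescale.
The functions $v^m(g\circ\sigma)$ generate the pull-back of $I$.

We check that (2) persists.
Let $Q$ be a zero of the lifted field.
Then $P=\sigma(Q)$ is a zero of $v$, and in the notation of \eqref{eq:PD} the series $(v-\lambda_1)^mz_1=v_1^mz_1$ tend to zero in $\widehat\OO_{U,P}$.
If the linear part at $Q$ were nilpotent, $v-\lambda_1$ would be invertible on every space of jets at $Q$, and therefore $z_1\circ\sigma=0$.
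This is impossible, because $\widehat\OO_{U,P}\to\widehat\OO_{U',Q}$ is injective.

Finally, cover $U'$ by finitely many affine open sets on which (4) holds.
The covering property is kept, as $\sigma$ is proper and $\OO$ is a valuation ring.
\end{proof}

We now fix an elementary chart.
Let $S\subset U$ be the closed set where all $b\circ\pi$, $b\in\mathbf b$, vanish, and let $Z$ be the set of zeros of $v$ in $S$.
Put $E_j=\{u_j=0\}$ and $E=E_1\cup\dots\cup E_\ell$; the index $j$ always satisfies $j\leq\ell$.
Since $vI\subset I$, the field $v$ is tangent to every $E_j$, so that
\begin{equation}\label{eq:kappa}
vu_j=\kappa_ju_j\qquad\text{with }\kappa_j\in k[U].
\end{equation}
All generators of $I$ vanish at a zero of $v$, so the zeros lie in $E$.
If $A$ is the linear part at a zero $P\in E_j$, then $du_j\circ A=\kappa_j(P)\,du_j$.
In particular, $\kappa_j(P)$ is an eigenvalue of $A$.

A \textit{branch of the chart} is a branch $\gamma\in U(\OO)$ of $v$ with $g(\gamma)\neq0$ whose \textit{center} $P=\gamma(0)$ lies in $S$.
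If a branch satisfies $g(\gamma)=0$, then all of $I$ vanishes on it by \eqref{eq:branch}.
Hence the condition $g(\gamma)\neq0$ is equivalent to $u_j(\gamma)\neq0$ for all $j$.
We call $\gamma$ \textit{ordinary}, \textit{Fuchsian} or \textit{irregular} according as $\ord\alpha_\gamma$ is negative, zero or positive.

We say that a family of branches can be \textit{described effectively} if the following holds.
Its emptiness can be decided, both over $\K$ and over $\Ha$.
Over $\K$ its classes form a finite set or a continuum, we can decide which, and in the finite case we can list computable branches representing all the classes.

\begin{lemma}\label{lem:ordinary}
A branch $\gamma$ of the chart with center $P$ is ordinary if and only if $v(P)\neq0$.
Up to equivalence, the ordinary branches are the flow lines $\exp(tv)(P)$ with $P\in S\setminus E$.
They are convergent and can be described effectively.
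For the other branches,
\begin{equation}\label{eq:ordg}
\ord g(\gamma)=\sum_jn_j\ord u_j(\gamma).
\end{equation}
\end{lemma}
\begin{proof}
If $v(P)\neq0$, take local analytic coordinates at $P$ with $v=\partial/\partial s_1$.
By \eqref{eq:branch}, $\alpha_\gamma\theta(s_1(\gamma))=1$ and the other coordinates vanish on $\gamma$.
So $\ord\alpha_\gamma<0$ and $\gamma$ is equivalent to the flow line.
The flow line lies in $E$ exactly when $P\in E$.

If $v(P)=0$, choose among the $u_i-u_i(P)$ a function $f$ of least order on $\gamma$.
As $vf$ vanishes at $P$, we have $\ord(vf)(\gamma)\geq\ord f(\gamma)$, and \eqref{eq:theta} gives $\ord\alpha_\gamma\geq0$.
It follows that $\ord(v^mg)(\gamma)\geq\ord g(\gamma)$ for all $m$, which is \eqref{eq:ordg}.
\end{proof}

We turn to the Fuchsian branches.
Let $a\neq0$ be the constant term of $\alpha_\gamma$, and let $\tau=t\exp\beta$, where $\theta\beta=a/\alpha_\gamma-1$ and $\ord\beta>0$.
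Writing $\gamma=\delta\circ\tau$, we see from \eqref{eq:mult} that $\alpha_\delta=a$.
So we may assume that the multiplier is a constant $a$.
Two branches with constant multipliers can only be equivalent through a substitution $\tau=ct^m$.

In the coordinates $u-u(P)$, write $v$ as the sum of its linear part $A$ and a convergent series $R$ of order at least two.
Then $\gamma=\sum_{\mu>0}\gamma_\mu t^\mu$, and \eqref{eq:branch} is the Briot--Bouquet system $a\,\theta\gamma=A\gamma+R(\gamma)$, that is,
\begin{equation}\label{eq:recursion}
(a\mu-A)\,\gamma_\mu=R_\mu\qquad\text{for all }\mu>0.
\end{equation}
Here $R_\mu$, the coefficient of $t^\mu$ in $R(\gamma)$, is a polynomial in the $\gamma_\nu$ with $\nu<\mu$, whose coefficients are regular functions of $P$.
It vanishes unless $\mu$ is a sum of two or more exponents of $\gamma$.
The next lemma is classical and goes back to \cite{BB}.

\begin{lemma}\label{lem:majorant}
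Every Fuchsian branch over $\K$ is equivalent to a convergent branch in $U(\C[[t]])$.
\end{lemma}
\begin{proof}
Replacing $t$ by a power of $t$, we may assume that all exponents are integers.
In the maximum norm, $\|(am-A)^{-1}\|\leq1$ for all $m$ greater than some $m_0$.
Let $\bar R(\zeta)$ be obtained by adding the components of $R$, replacing each coefficient by its modulus before adding, and setting all variables equal to $\zeta$.
By induction on $m$, \eqref{eq:recursion} shows that $\sum\|\gamma_m\|t^m$ is majorized by the solution $\zeta(t)$ of
\[
\zeta=\sum_{m\leq m_0}\|\gamma_m\|\,t^m+\bar R(\zeta),\qquad\zeta(0)=0.
\]
This solution converges by the implicit function theorem.
\end{proof}

Let $\Lambda\subset\C$ be the set of quotients $\lambda'/\lambda$, where $\lambda$ and $\lambda'$ are non-zero eigenvalues at one and the same point of $Z$.
It is constructible over $k$ and can be computed.
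So $\Lambda$ is either a finite subset of $k$ or has finite complement.

\begin{lemma}\label{lem:Fuchs}
The Fuchsian branches can be described effectively.
If $\Lambda$ is infinite, their classes over $\K$ form a continuum.
\end{lemma}
\begin{proof}
Suppose that $\Lambda$ is infinite.
Then infinitely many $P\in Z$ have two eigenvalues of the form $pa$ and $qa$, with $a\neq0$ and coprime integers $2\leq p<q$.
Discard the finitely many isolated zeros of $v$.
At the remaining points $0$ is also an eigenvalue, so $d=3$ and the eigenvalues are $0,pa,qa$.
Since $A$ has rank two, the zero set of $v$ near $P$ is a smooth curve tangent to $\ker A$.
Discard also the finitely many points where a one-dimensional component of the zero set meets some $E_j$ without lying in it.

Fix one of the remaining points $P$.
For every $E_j$ through $P$, the covector $du_j$ vanishes on $\ker A$, so it is non-zero on the eigenline of $pa$ or on that of $qa$.
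We solve \eqref{eq:recursion} with exponents in the semigroup generated by $p$ and $q$.
Neither generator is a sum of smaller elements, so $R_p=R_q=0$, and $\gamma_p,\gamma_q$ can be arbitrary non-zero eigenvectors.
For the other exponents $a\mu-A$ is invertible.
We obtain a two-parameter family of branches on which no $u_j$ vanishes.
Modulo $t\mapsto ct$ it is still a continuum.

Suppose now that $\Lambda$ is finite and $Z\neq\emptyset$.
Let $\Lambda^+$ be the set of positive rational elements of $\Lambda$ if $\LL=\K$, and of positive real elements if $\LL=\Ha$.
Let $M=\max\Lambda^+$, and let $\Gamma$ be the additive semigroup generated by $\Lambda^+$.
It has finitely many elements below any bound.
Normalize a Fuchsian branch so that its multiplier $a$ is constant and its least exponent is $1$.
By \eqref{eq:recursion}, $a$ is an eigenvalue of $A$.
Thus $a\mu-A$ is invertible for every positive exponent $\mu\notin\Lambda^+$.

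All exponents of $\gamma$ lie in $\Gamma$.
Indeed, for the least exponent $\mu$ outside $\Gamma$ we would have $R_\mu=0$, and hence $\gamma_\mu=0$.
Moreover, every solution of the equations \eqref{eq:recursion} with $\mu\in\Gamma$, $\mu\leq M$, extends uniquely to a solution of all of them.
If $P\in E_j$ and $u_j(\gamma)\neq0$, then \eqref{eq:kappa} gives $\ord u_j(\gamma)=\kappa_j(P)/a\in\Lambda^+$.
So the condition $u_j(\gamma)\neq0$ can be read from the terms of exponent at most $M$.

Consequently, the normalized branches correspond bijectively to the points $(P,a,(\gamma_\mu)_{1\leq\mu\leq M})$ of a computable constructible set $Y$.
This decides emptiness.
Over $\K$, the classes are the orbits of the action $\gamma_\mu\mapsto c^{n\mu}\gamma_\mu$ of $\C^*$, where $n$ is a common denominator of $\Lambda^+$.
All orbits have dimension one.
If $\dim Y\geq2$, they form a continuum.
Otherwise they are finite in number, and we list them by choosing an algebraic point of $Y$, removing its orbit, and repeating.
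\end{proof}

It remains to study the irregular branches.
Let $J=(vu_1,\dots,vu_d)$ be the ideal of the zero scheme of $v$, and put
\[
\Phi=\{P\in Z\mid\kappa_j(P)=0\text{ for all }j\text{ with }P\in E_j\}.
\]

\begin{lemma}\label{lem:center}
The irregular branches of the chart are the branches of $v$ that are centered at some $P\in\Phi$, lie on the center manifold $W$ at $P$, and do not lie in $E$.
For $P\in\Phi$ the following holds.
\begin{enumerate}
\item The $u_j$ with $P\in E_j$ are part of a coordinate system on $W$. Moreover, $v|_W\neq0$ and $\dim W\in\{1,2\}$.
\item If $\dim W=2$, then $v|_W=h\,w$, where $h=\prod_{P\in E_j}u_j^{r_j}$ and the components $w_1,w_2$ of $w$ are coprime. We have
\begin{equation}\label{eq:J}
\widehat\OO_{U,P}/J\widehat\OO_{U,P}=\widehat\OO_W/(hw_1,hw_2).
\end{equation}
\item If in addition $P$ is algebraic, one can compute the $r_j$ and any number of terms of $w$, and decide which of the curves $W\cap E_j$ are invariant under $w$.
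\end{enumerate}
\end{lemma}
\begin{proof}
Let $\gamma$ be a branch of the chart with center $P\in Z$.
For $P\in E_j$, equations \eqref{eq:theta} and \eqref{eq:kappa} give $\ord\alpha_\gamma=\ord\kappa_j(\gamma)$.
There is at least one such $j$, so $\gamma$ is irregular if and only if $P\in\Phi$.
In this case \eqref{eq:center} gives $\alpha_\gamma\theta(z(\gamma))=\mathbf M(\gamma)z(\gamma)$.
If $z(\gamma)\neq0$, the left side would have greater order than the right side.
So $\gamma$ lies on $W$.

Let $P\in\Phi\cap E_j$.
Then $du_j\circ A=0$, so $du_j$ vanishes on the generalized eigenspaces of the non-zero eigenvalues.
Their sum is a complement of the tangent space of $W$.
Hence these $du_j$ remain independent on $W$, and $\dim W\geq1$.
Since $P$ is elementary, $\dim W\leq d-1\leq2$.
By \eqref{eq:center}, the completion of $J$ is generated by the $z_i$ and the components of $v|_W$.
As all zeros lie in $E$, it contains a power of $\prod_{P\in E_j}u_j$.
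So $v|_W\neq0$, and the greatest common divisor of its components is a monomial in these $u_j$.
This proves (1) and (2).

For (3), fix $j$ with $P\in E_j$ and let $\mathfrak p=(J+(u_j))\OO_{U,P}$.
By \eqref{eq:J}, the ring $\OO_{U,P}/\mathfrak p$ has dimension zero if $r_j=0$, and it is regular of dimension one if $r_j>0$.
We can decide which case occurs.
On $W$ we have
\begin{equation}\label{eq:hw}
h\cdot wu_j=\kappa_ju_j .
\end{equation}
If $r_j=0$, then $u_j$ divides $wu_j$, and $W\cap E_j$ is invariant.
If $r_j>0$, then $\mathfrak p$ is prime and its completion is the ideal of $W\cap E_j$.
The localization of $\widehat\OO_{U,P}$ at this ideal is faithfully flat over $\OO_{U,\mathfrak p}$, and in it $J$ generates $(z,u_j^{r_j})$.
Hence, for $f\in k[U]$,
\[
u_j^{r_j}\text{ divides }f|_W\quad\Longleftrightarrow\quad f\in J\OO_{U,\mathfrak p},
\]
and the condition on the right is decidable.
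Thus $r_j$ is the least $r$ with $u_j^r\in J\OO_{U,\mathfrak p}$.
By \eqref{eq:hw}, the curve $W\cap E_j$ is invariant if and only if $\kappa_j\in J\OO_{U,\mathfrak p}$.
The terms of $w$ are obtained from those of $v|_W$ by dividing by the monomial $h$.
\end{proof}

Let $\Xi$ be the set of points of $\Phi$ that lie on two of the $E_j$, or whose maximal ideal is an associated prime of $J$ or of one of the ideals $J+(\kappa_j)$.
By Lemma~\ref{lem:center}, a point of $\Phi\cap E_i\cap E_j$, $i\neq j$, is isolated in the zero set of $J+(u_i,u_j)$.
So $\Xi$ is a finite set of algebraic points, and it can be computed.
Each $P\in\Phi\setminus\Xi$ lies on exactly one $E_j$.
Let $\Phi'$ be the set of those $P\in\Phi\setminus\Xi$ for which $\kappa_j\notin J\OO_{U,P}$, that is, at which the ideal $(J:\kappa_j)$ vanishes.
This is a computable constructible set.

\begin{lemma}\label{lem:generic}
At each point of $\Phi'$ there is exactly one class of irregular branches.
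It contains a branch $\gamma\in U(\C[[t]])$ with $u_j(\gamma)=t$, which is computable if the point is algebraic.
At the other points of $\Phi\setminus\Xi$ there is no irregular branch.
\end{lemma}
\begin{proof}
Let $P\in\Phi\setminus\Xi$, and omit the index $j$.
If $\dim W=1$, then $P$ is an isolated zero of $v$ and belongs to $\Xi$.
So $\dim W=2$.
Recall that the maximal ideal is associated to an ideal of $\OO_{U,P}$ if and only if the same holds after completion.

If $w(P)=0$, the class of $h$ in \eqref{eq:J} is non-zero and is annihilated by a power of the maximal ideal.
This contradicts $P\notin\Xi$.
Therefore $w(P)\neq0$ and $h=u^r$ with $r\geq1$.
As in Lemma~\ref{lem:ordinary}, every branch on $W$ is equivalent to the formal flow line of $w$ through $P$.

By \eqref{eq:hw}, the ideal $J+(\kappa)$ induces on $W$ the ideal $u^{r-1}\cdot(u,wu)$.
If $(u,wu)$ were primary to the maximal ideal, the same argument applied to the class of $u^{r-1}$ would give $P\in\Xi$.
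So either $u$ divides $wu$, or $wu$ is a unit.
In the first case $\kappa\in J\OO_{U,P}$ and the flow line lies in $E$.
In the second case $\kappa\notin J\OO_{U,P}$, and the flow line is transversal to $E$ and can be parametrized by $u$.
\end{proof}

\begin{lemma}\label{lem:special}
The irregular branches centered at a point $P\in\Xi$ can be described effectively.
One can compute a number $N_P$ such that every class over $\K$ contains a branch $\gamma\in U(\C[[t]])$ with $\ord u_j(\gamma)\leq N_P$ for all $j$.
\end{lemma}
\begin{proof}
If $\dim W=1$, the only class is $W$ itself, parametrized by $u_j$, and $N_P=1$.
Let $\dim W=2$.
We have to describe the branches of $w$ that do not lie in $D=W\cap E$.

Blow up the points at which neither (i) nor (ii) of Theorem~\ref{thm:Sei} holds, until there are none.
The process stops, because each of these points has to be blown up in the sequence given by the theorem.
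Every step uses only finitely many terms of $w$.
Indeed, the lowest homogeneous part of a non-zero field is found by search.
It determines the power of the exceptional equation to be cancelled, and whether the exceptional curve is invariant.
The restriction of the new field to this curve is polynomial.
From it we get the finitely many zeros and, for a non-invariant curve, the finitely many tangency points.
The invariance of the strict transforms of the components of $D$ is known from Lemma~\ref{lem:center}.
With this information, (i) and (ii) are conditions on $1$-jets.

Since $\OO$ is a valuation ring, each branch lifts to a branch of $w'$ centered at a unique point $Q$ above $P$.
In case (i) there is one class at $Q$, the flow line.
It lies outside $D'$ if and only if no component of $D'$ through $Q$ is invariant.
In case (ii), take the two invariant curves as coordinate axes, so that $w's_i=c_is_i$ with $c_i(Q)=\lambda_i$.
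If a branch lies on neither axis, \eqref{eq:branch} shows that its multiplier for $w'$ has order zero and that
\[
\ord s_2(\gamma)/\ord s_1(\gamma)=\lambda_2/\lambda_1 .
\]
Over $\K$ this is impossible.
So the two axes are the only classes, $D'$ is a union of axes, and there is one class outside $D'$ if $D'$ is smooth at $Q$ and none otherwise.
Over $\Ha$ there are further branches exactly when $\rho=\lambda_2/\lambda_1$ is positive and irrational.
They are obtained by solving the analogue of \eqref{eq:recursion} for $w'$, with $a=\lambda_1$, exponents in the semigroup generated by $1$ and $\rho$, and non-zero eigenvectors $\gamma_1,\gamma_\rho$.

Thus the classes over $\K$ form a continuum if some exceptional curve is not invariant, and otherwise they are finite in number and can be listed.
Each of them is a smooth curve transversal to the components of $D'$ through its center.
Each $u_j$ is locally a unit times a monomial in the equations of $D'$.
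So we may take for $N_P$ twice the largest exponent in these monomials.
\end{proof}

We can now return to $V$.

\begin{theorem}\label{thm:branches}
Let $V$ be an affine algebraic set of dimension at most three and $\xi$ a derivation of $k[V]$.
\begin{enumerate}
\item For every finite $\mathbf b\subset k[V]$, the admissible branches can be described effectively.
\item For every $f\in k[V]$ one can compute $N$ with the following property.
Every branch over $\K$ is equivalent to a branch $\gamma\in V(\C((t)))$ that is convergent or satisfies $\ord\alpha_\gamma\geq-N$ and $\ord f(\gamma)\geq-N$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use induction on $\dim V$, with $\mathbf b=\emptyset$ in (2).
In characteristic zero, the radical and the minimal primes of a $\xi$-stable ideal are $\xi$-stable.
So we may assume that $V$ is irreducible.
If $\xi=0$, and in particular if $\dim V=0$, there is no branch.
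Otherwise compute an atlas.
The branches with $f_0(\gamma)=0$ are the branches on the zero set of $(f_0,\xi f_0,\xi^2f_0,\dots)$, which has smaller dimension.

Since $\pi$ is \'etale, it maps the branches of a chart to admissible branches, and the induced map on classes has finite fibers.
By the covering property, every admissible branch with $f_0(\gamma)\neq0$ is obtained in this way.
Hence (1) follows from Lemmas \ref{lem:ordinary}, \ref{lem:Fuchs}, \ref{lem:generic} and \ref{lem:special}.

For (2), the ordinary and Fuchsian classes have convergent representatives by Lemmas \ref{lem:ordinary} and \ref{lem:majorant}.
By Lemmas \ref{lem:generic} and \ref{lem:special} and by \eqref{eq:ordg}, there is a computable $N_0$ such that every irregular class of a chart contains a branch $\tilde\gamma\in U(\C[[t]])$ with $\ord g(\tilde\gamma)\leq N_0$.
Compute $m$ such that $g^m/\varphi$ and $g^m\cdot(f\circ\pi)$ are regular on $U$.
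The branch $\gamma=\pi(\tilde\gamma)$ has multiplier $\alpha_{\tilde\gamma}/\varphi(\tilde\gamma)$, and $\ord\alpha_{\tilde\gamma}>0$.
So both inequalities hold with $N=mN_0$.
\end{proof}

\begin{theorem}\label{thm:existence}
There is an algorithm that decides whether a system \eqref{eq:system} has a Puiseux series solution, and whether it has a solution with real exponents.
The set of its Puiseux series solutions is finite or a continuum, and the algorithm decides which.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:branches}(1) to the triples of Lemma~\ref{lem:reduction}.
\end{proof}

\begin{theorem}\label{thm:convergence}
Let $F(x,y,y',y'')$ be a non-zero polynomial with complex coefficients.
There is an integer $N$ such that, for every $x_0\in\C\cup\{\infty\}$, every divergent Puiseux series solution of $F=0$ at $x_0$ belongs to
\[
t^{-N}\,\C[[t^{1/n}]]\qquad\text{for some }n\leq N,
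\]
where $t=x-x_0$, or $t=1/x$ at infinity.
The same holds at all finite points for an autonomous equation $F(y,y',y'',y''')=0$.
If $F$ has algebraic coefficients, then $N$ can be computed.
\end{theorem}
\begin{proof}
The field $k$ has been used only to make the constructions effective, so the bound of Theorem~\ref{thm:branches}(2) exists over $\C$ as well.
The point at infinity is a finite point of the transformed equation.
So let $x_0\in\C$.

The pairs $(V,\xi)$ constructed in Lemma~\ref{lem:reduction} do not depend on the expansion point.
A solution at $x_0$ is $y(\gamma_0)$ for a branch $\gamma_0$ of one of them, with $x(\gamma_0)=x_0+t$ and multiplier $1/t$.
For an autonomous equation of order three we make the same construction without the variable $x$.
Again $\dim V\leq3$, and every non-constant solution comes from a branch $\gamma_0$ with multiplier $1/t$.

Let $\gamma=\gamma_0\circ\tau\in V(\C((t)))$ be given by Theorem~\ref{thm:branches}(2) with $f=y$.
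By \eqref{eq:branch} we have $\alpha_\gamma\in\C((t))$, and by \eqref{eq:mult} we have $\theta\tau=1/\alpha_\gamma$.
So $\tau\in\C[[t]]$ has order $n=-\ord\alpha_\gamma$.
If $\gamma$ converges, then so do $\alpha_\gamma$, $\tau$ and $\gamma_0$.
Otherwise $n\leq N$ and $y(\gamma)\in t^{-N}\C[[t]]$, and the inverse substitution gives $y(\gamma_0)\in t^{-N}\C[[t^{1/n}]]$.
\end{proof}

The existence theorem also has a consequence for autonomous equations of order three.

\begin{corollary}
Given $F(y,y',y'',y''')\neq0$ and $y_0\in k\cup\{\infty\}$, one can decide whether $F=0$ has a non-constant Puiseux series solution at zero with $y(0)=y_0$.
\end{corollary}
\begin{proof}
Replacing $y$ by $y-y_0$ or $1/y$, we may assume that $y_0=0$.
For such a solution, $p=y'$ is a Puiseux series in $y$ with $\ord_yp<1$, and
\[
F\big(y,\ p,\ p\dot p,\ p\dot p^{\,2}+p^2\ddot p\big)=0,
\]
where the dot stands for $d/dy$.
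This is a system of the form \eqref{eq:system}.
Conversely, if $p$ solves it, then $x=\int dy/p$ is a Puiseux series in $y$ of positive order, and its inverse solves $F=0$.
\end{proof}

A \textit{formal separatrix} of a vector field is an irreducible invariant formal curve that is not contained in the zero set.

\begin{corollary}
For a polynomial vector field $\xi$ on $\C^3$ with algebraic coefficients, one can decide whether there is a formal separatrix through a given point of $k^3$.
The multiplicities of all divergent formal separatrices of $\xi$ have a computable bound.
\end{corollary}
\begin{proof}
For the first statement apply Theorem~\ref{thm:branches}(1), with $\mathbf b$ the coordinates centered at the point.
For the second, note that a separatrix is a branch in one of the sets $V=\{\xi x_i\neq0\}$, and apply part (2) with $f=1/\xi x_i$.
The multiplicity is at most $\ord\theta(x_i(\gamma))=\ord(\xi x_i)(\gamma)-\ord\alpha_\gamma\leq2N$.
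\end{proof}

\section{Algorithms and Examples}\label{sec:alg}

\subsection{Equations of order two}\label{subsec:two}

One solution may be found in several charts.
To remove repetitions we use a standard uniqueness argument; compare \cite{DL}.

\begin{lemma}\label{lem:unique}
Let $y$ be a computable Puiseux series solution of $F=0$ at which the separant of $F$ does not vanish.
One can compute $\mu_0$ such that no other solution $\tilde y\in\K$ satisfies $\ord(\tilde y-y)>\mu_0$.
\end{lemma}
\begin{proof}
Write $F(y+\eta)$ as a polynomial in $\eta,\theta\eta,\theta^2\eta$, and compute $c$ such that its coefficients have order at least $-c$.
Its linear part $\sum a_i\theta^i\eta$ is non-zero by the hypothesis on the separant.
So we can find $\nu=\min\ord a_i$ and the non-zero polynomial $\chi(\mu)=\sum a_{i,\nu}\mu^i$, where $a_{i,\nu}$ is the coefficient of $t^\nu$ in $a_i$.
Take $\mu_0$ greater than $\nu+c\geq0$ and than the real roots of $\chi$.
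If $\eta\neq0$ has order $\mu>\mu_0$, the linear part has order $\nu+\mu$, while the other terms have order at least $2\mu-c>\nu+\mu$.
Hence $F(y+\eta)\neq0$.
\end{proof}

\begin{algorithm}[H]
\caption{SecondOrderSolve}\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE A system \eqref{eq:system}.
\ENSURE The answer ``continuum'', or a finite list of truncations.
\STATE Compute the triples $(V,\xi,\mathbf b)$ of Lemma~\ref{lem:reduction}.
\STATE For each irreducible component of each $V$ on which $\xi\neq0$, compute an atlas. Repeat this step for the zero set of $(f_0,\xi f_0,\xi^2f_0,\dots)$.
\STATE In each chart compute $S\setminus E$, $\Lambda$, $\Xi$ and $\Phi'$, the set $Y$ if $\Lambda$ is finite, and the blow-ups of Lemma~\ref{lem:special} at the points of $\Xi$.
\STATE Return ``continuum'' if in some chart one of the sets $S\setminus E$, $\Lambda$, $\Phi'$ is infinite, or $\dim Y\geq2$, or an exceptional curve is not invariant.
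\STATE Otherwise list the classes of branches of every chart, apply $\pi$, express $y$ as a series in $x$, and add the conjugate series.
\STATE Within each triple of step 1, remove repetitions by Lemma~\ref{lem:unique}.
\STATE Return the series truncated at a common order at which they are all different.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:list}
Algorithm~\ref{alg:main} terminates.
It answers ``continuum'' if and only if the system has infinitely many Puiseux series solutions.
Otherwise every truncation in the output extends to exactly one solution, and every solution is obtained exactly once.
\end{theorem}
\begin{proof}
Steps 1 to 5 carry out the proof of Theorem~\ref{thm:existence}.
In the finite case they yield all solutions as computable series.
By Lemma~\ref{lem:reduction}, solutions from different triples are different, and Lemma~\ref{lem:unique} applies within each triple.
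After step 6 the list contains each solution once, so step 7 terminates and its output has the stated property.
\end{proof}

The atlas in step 2 is found by exhaustive search, and we make no claim about complexity.
The algorithm does not decide whether a particular irregular branch converges.

In the examples we write $\theta=x\,d/dx$.

\begin{example}
Consider $y\,\theta^2y-(\theta y)^2=xy^3$.
In the coordinates $x$, $u=xy$ and $s=\theta u/u$, the derivation $\theta$ is
\[
v=x\,\frac{\partial}{\partial x}+su\,\frac{\partial}{\partial u}+u\,\frac{\partial}{\partial s}.
\]
With $g=xu$ this is an elementary chart.
The zeros form the line $x=u=0$, with eigenvalues $1,s,0$, so $\Lambda$ is infinite.
The Fuchsian branches give the solutions
\[
y=\frac{2\mu^2c\,x^{\mu-1}}{(1-c\,x^{\mu})^2},\qquad\mu\in\Q_{>0},\ c\in\C^*.
\]
Their ramification orders are unbounded, and they all converge.
\end{example}

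\begin{example}
Let $\rho$ be a positive real algebraic number.
Put $u=y-x-x^2y'$, and consider the second order equation $xu'=\rho u$ with the inequation $u\neq0$.
The vector field
\[
v=x^2\frac{\partial}{\partial x}+\rho xu\,\frac{\partial}{\partial u}+(y-x-u)\frac{\partial}{\partial y}
\]
and $g=xu$ define an elementary chart, with $\kappa_1=x$, $\kappa_2=\rho x$ and $J=(x^2,xu,y-x-u)$.
The set $\Phi$ is the line $x=y-u=0$, the set $\Xi$ is the origin, and $\Phi'$ is empty.
At the origin, $x$ and $u$ are coordinates on $W$, and
\[
h=x,\qquad w=x\,\frac{\partial}{\partial x}+\rho u\,\frac{\partial}{\partial u}.
\]
If $\rho$ is irrational, Lemma~\ref{lem:special} gives branches over $\Ha$ but none over $\K$.
If $\rho$ is rational, a non-invariant exceptional curve appears.
This agrees with the explicit solutions
\[
y=\sum_{m\geq0}m!\,x^{m+1}+c\sum_{m\geq0}\rho(\rho+1)\cdots(\rho+m-1)\,x^{\rho+m},\qquad c\in\C^*.
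\]
For $\rho=1/n$ with $n\geq2$ they diverge and have ramification order $n$.
Thus the number $N$ in Theorem~\ref{thm:convergence} cannot be bounded in terms of the degree of $F$ alone.
\end{example}

\subsection{Equations of order three}\label{subsec:three}

Theorem~\ref{thm:convergence} does not extend to non-autonomous equations of order three.

\begin{example}
On the field $\Q(b,s,y)$ consider the derivation given by $\partial b=0$, $\partial s=bs$ and $\partial y=b(y-s)/s$.
The elements $y,\partial y,\partial^2y,\partial^3y$ lie in $\Q[b,s^{\pm1},y]$ and satisfy a non-trivial polynomial relation $F=0$.
For every $n\geq1$ the series
\[
b=\frac1n,\qquad s=x^{1/n},\qquad y=\sum_{m\geq0}m!\,x^{(m+1)/n}
\]
satisfy the same three differential equations with $\theta$ in place of $\partial$.
So the single equation $F(y,\theta y,\theta^2y,\theta^3y)=0$ has divergent solutions of every ramification order.
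\end{example}

The existence problem changes as well.
In Lemma~\ref{lem:Fuchs} a curve of zeros carries at most two non-zero eigenvalues, and a non-constant quotient takes almost every rational value.
In dimension four two quotients may have to be rational at the same point.
The use of exponents to encode Diophantine conditions is taken from \cite{DL,GS}.

\begin{proposition}
From a non-constant square-free $H\in\Q[a,b]$ one can compute an equation of order at most three and an inequation which have a common Puiseux series solution if and only if the curve $H=0$ has a non-singular rational point with $b>0$.
Consequently, an algorithm as in Theorem~\ref{thm:existence} for order three would decide the existence of rational points on all plane curves.
\end{proposition}
\begin{proof}
Put
\[
p=\frac{\theta y}{y},\qquad q=\theta p,\qquad b=\frac{\theta q}{q},\qquad a=p-\frac qb .
\]
The rational functions $a,b,q$ of $y,\theta y,\theta^2y,\theta^3y$ are algebraically independent.
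After clearing denominators, we take the equation $H(a,b)=0$ and the inequation stating that $y$, $q$, $\theta q$ and $qH_a+b^2H_b$ are non-zero.
Here $H_a$ and $H_b$ are the partial derivatives.

Let $y$ be a Puiseux series solution.
From $\theta a=q\,\theta b/b^2$ we get
\[
0=\theta(H(a,b))=(qH_a+b^2H_b)\,\theta b/b^2 .
\]
So $b$ and $a$ are constants, and $(a,b)$ is a non-singular point of the curve.
Now $\theta q=bq$ gives $b\in\Q\setminus\{0\}$ and $q=cx^b$ with $c\neq0$, so that $p=a+cx^b/b$.
The series $p=\theta y/y$ has non-negative order and constant term $\ord y$.
Hence $b>0$ and $a\in\Q$.
Conversely, for a non-singular rational point with $b>0$, the series $y=x^a\exp(x^b)$ is a solution.

For the last statement, apply the construction to $H(a,b)$ and $H(a,-b)$.
The finitely many singular points and the points with $b=0$ can be examined directly.
\end{proof}

We do not know whether the existence problem in order three is decidable.

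\end{document}
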